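\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\caL}{\mathcal L}
\newcommand{\caO}{\mathcal O}
\newcommand{\caV}{\mathcal V}
\newcommand{\mass}{\mathfrak m}
\newcommand{\bg}{{\boldsymbol\gamma}}
\newcommand{\SAP}{\mathrm{SAP}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Interacting self-avoiding polygons on and near the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the interacting self-avoiding polygons of Betz, Sch\"afer and Taggi. In every dimension $d\ge2$, we prove that the mean polygon length is infinite on the repulsive half of the critical line, and we determine exactly the region where the polygons are weakly space filling. For $d\ge5$, we show that the mean length is finite on the rest of the line, which completes its phase diagram, and we compute its asymptotics near the repulsive half. In the limit of weak repulsion a second threshold appears, beyond which an explicit density condenses into long polygons.
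\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge2$ and let $\Lambda_L=(\bbZ/L\bbZ)^d$ be the nearest neighbour torus, with $N=L^d$ vertices and origin $o$. By a polygon we mean a directed cycle without repeated vertices; cycles of length two are allowed. Betz, Sch\"afer and Taggi \cite{BST} introduced a system of interacting self-avoiding polygons (ISAP) in which every vertex is the root of at most one polygon, every step costs an energy $\alpha$, and every overlap costs an energy $\lambda$. For $\lambda=0$ one obtains independent ring polymers \cite{MS}, which Duminil-Copin, Kozma and Yadin's method \cite{DKY} shows to be space filling when supercritical. For $\lambda\to\infty$ one obtains random lattice permutations. Hard-core models of the latter kind can be treated by reflection positivity, see \cite{KTW}, but we know of no such tool at finite $\lambda$.

The main theorem of \cite{BST} locates the line that separates finite from infinite mean polygon length. It says nothing about the line itself or about the size of the mean length close to it. That paper also asks whether the polygons fill space everywhere on the long side of the line. We answer this question and study the model on and near the line.

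\section{The model of interacting self-avoiding polygons}

\subsection{Definitions and results}

Write $\|\gamma\|$ for the length of a polygon and $\zeta$ for the empty polygon. Let $\SAP_x$ consist of $\zeta$ and the polygons of $\Lambda_L$ through $x$. For a configuration $\bg=(\gamma_x)\in\prod_{x\in\Lambda_L}\SAP_x$, let $\caO_x$ be the number of roots $y$ with $x\in\gamma_y$. The measure $\bbP_{L,\alpha,\lambda}$ gives $\bg$ a probability proportional to $e^{-\mathcal H(\bg)}$, where
\[
\mathcal H(\bg)=\alpha\sum_x\|\gamma_x\|+\lambda\sum_x(\caO_x-1)_++\sum_{x:\,\gamma_x\ne\zeta}\log\|\gamma_x\| .
\]
Let $\mu$ be the connective constant of $\bbZ^d$. Throughout we put
\[
\eps=\alpha+\lambda-\log\mu .
\]
The mean length and the rate of exponential decay are
\begin{align*}
\caL(\alpha,\lambda)&=\limsup_{L\to\infty}\bbE_{L,\alpha,\lambda}\|\gamma_o\|,\\
\mass(\alpha,\lambda)&=\sup\Big\{\delta\ge0:\ \limsup_{L\to\infty}\bbE_{L,\alpha,\lambda}\,e^{\delta\|\gamma_o\|}<\infty\Big\}.
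\end{align*}
By \cite[Theorem 2.1]{BST}, $\caL$ is finite if $\eps>0$ and infinite if $\eps<0$. We begin with the remaining case.

\begin{theorem}\label{thm:line}
Let $\alpha+\lambda=\log\mu$.

\noindent (i): If $d\ge2$ and $\lambda>0$, then $\bbE_{L,\alpha,\lambda}\|\gamma_o\|\to\infty$ as $L\to\infty$. Also $\caL(\alpha',\lambda)\to\infty$ as $\alpha'\downarrow\alpha$.

\noindent (ii): If $d\ge5$, then $\caL(\alpha,\lambda)<\infty$ for $\lambda\le0$, and $\mass(\alpha,\lambda)>0$ for $\lambda<0$. The same holds for $d\le4$ provided that $\caL(\log\mu,0)<\infty$.
\end{theorem}

Thus, for $d\ge5$, the mean length is finite if and only if either $\eps>0$, or $\eps=0$ and $\lambda\le0$.

Next we find its size near the line. For $d\ge5$, let $Q_c$ be the probability measure with weights proportional to $\mu^{-\|\gamma\|}/(\|\gamma\|\vee1)$ on $\zeta$ and the polygons of $\bbZ^d$ through $o$. Put
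\[
\varrho_c=\sum_\gamma\|\gamma\|\,Q_c(\gamma),\qquad p_c=\prod_{x\in\bbZ^d}\big(1-Q_c(x\in\gamma)\big).
\]
These are the mean occupation number and the vacancy probability of the critical system without interaction. By \eqref{eq:second} below, $Q_c$ is well defined, $\varrho_c<\infty$ and $0<p_c<1$.

\begin{theorem}\label{thm:asymp}
Let $d\ge5$ and $\lambda_0<\infty$, and write $\ell=\log(1/\eps)$. As $\eps\downarrow0$, uniformly in $\lambda$,
\[
\caL(\alpha,\lambda)=\varrho_c+\log_+\frac{p_c\lambda}{\eps}+
\begin{cases}
o(1)&\text{if }0<\lambda\le\ell^{-202d},\\
O(\log\ell)&\text{if }\ell^{-202d}\le\lambda\le\lambda_0 .
\end{cases}
\]
The same holds with $\liminf$ in place of $\limsup$ in the definition of $\caL$.
\end{theorem}

In both cases the relative error tends to zero. In particular, $\caL\sim\log(1/\eps)$ for every fixed $\lambda>0$.

For repulsive interaction, \cite[Theorem 2.2]{BST} gives $\mass>0$ when $\alpha>(\log\mu-c_1\lambda)\vee c_2$, for certain constants $c_1>0$ and $c_2<\log\mu$. We show that for small $\lambda$ any $c_1<1-p_c$ will do, and we compute $\mass$ to first order.

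\begin{theorem}\label{thm:mass}
Let $d\ge5$ and $s>0$. Then
\[
\lim_{\lambda\downarrow0}\frac{\mass(\log\mu-\lambda+s\lambda,\lambda)}{\lambda}=(s-p_c)_+ .
\]
\end{theorem}

Finally, let $A^\xi_L(\gamma_o)$ be a largest connected set of vertices that all have distance at least $\xi$ from $\gamma_o$. Following \cite{BST}, the polygons are \emph{weakly space filling} if, for some $c,\xi\in(0,\infty)$,
\begin{equation}\label{eq:wsf}
\lim_{L\to\infty}\bbP_{L,\alpha,\lambda}\big(|A_L^\xi(\gamma_o)|>c\log L\big)=0 .
\end{equation}
By \cite[Theorem 2.3]{BST}, this holds if $\eps<0$ and $\alpha<\log\mu$, and it holds for $\alpha\ge\log\mu$ if the attraction is strong enough.

\begin{theorem}\label{thm:wsf}
Let $d\ge2$ and $\alpha,\lambda\in\mathbb R$. The polygons are weakly space filling if and only if $\alpha+\lambda<\log\mu$.
\end{theorem}

\subsection{Discussion of the results}

Let $\lambda\downarrow0$ along the ray $\eps=s\lambda$, with $d\ge5$, after taking $L\to\infty$. The law of $\gamma_o$ converges to $Q_c$, by Lemma \ref{lem:entropy} and Pinsker's inequality. Its mean, however, converges to $\varrho_c+\log_+(p_c/s)$. For $s<p_c$, a density $\log(p_c/s)$ is therefore carried by polygons of diverging length, as in Bose--Einstein condensation. By Theorem \ref{thm:mass}, the rescaled decay rate reaches zero at the same threshold.

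We leave two problems open. First, \cite{BST} asks whether there is a region with $\eps>0$ and $\mass=0$. Theorem \ref{thm:mass} bounds the location of such a region for small $\lambda$, but for $s<p_c$ it gives only $\mass=o(\lambda)$, and we do not prove $\mass=0$. Second, for $d\le4$, Theorem \ref{thm:line} (ii) reduces the half-line $\lambda\le0$ to the finiteness of the mean length of a single critical polygon, which we do not prove.

For the proofs we use the second parametrisation of \cite{BST}. Let $\caV=\{x:\caO_x=0\}$ be the set of vacant vertices. Since $\sum_x(\caO_x-1)_+=\sum_x\|\gamma_x\|-N+|\caV|$, the measure $\bbP=\bbP_{L,\alpha,\lambda}$ equals $W/Z$, where $Z=\sum_\bg W(\bg)$ and
\[
W(\bg)=e^{-\lambda|\caV|}\prod_xw(\gamma_x),\qquad w(\gamma)=\frac{(\mu e^\eps)^{-\|\gamma\|}}{\|\gamma\|\vee1}.
\]
Let $Q$ be the law on $\SAP_o$ proportional to $w$, let $Y_L$ be its normalising constant, and put $Q^K=Q(\,\cdot\mid\|\gamma\|\le K)$. We write $p=\bbP(o\in\caV)$ and $\bar p=\limsup_Lp$. By translation invariance, $\bbE\,\caO_o=\bbE\|\gamma_o\|$.

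We also need some known facts about $\bbZ^d$. Let $c_n$ count the $n$-step self-avoiding walks from $o$, and let $a_n$ count the polygons of length $n$ through $o$. The theorems of Hammersley and Welsh and of Hammersley \cite[Chapter 3]{MS} give
\begin{equation}\label{eq:HW}
\mu^n\le c_n\le e^{C\sqrt n}\mu^n,\qquad a_n^{1/n}\to\mu\quad\text{along even }n .
\end{equation}
By lifting, $c_n$ also bounds the number of such walks on the torus. Let $G_z(x)$ be the generating function of self-avoiding walks from $o$ to $x$, and put $G=G_{1/\mu}$. For $d\ge5$, by \cite{HS} and \cite[Theorem 1.1 and Proposition 1.3]{Hara},
\begin{equation}\label{eq:lace}
c_n\le C\mu^n,\qquad G(x)\le C(1+|x|)^{2-d},\qquad 0\le\hat G_z(\theta)\le C|\theta|^{-2},
\end{equation}
uniformly in $z<1/\mu$ and $\theta\in[-\pi,\pi]^d$. Cutting a polygon at $o$ and at a second vertex then gives
\begin{equation}\label{eq:second}
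\sum_n(n-1)a_n\mu^{-n}\le\sum_xG(x)^2<\infty .
\end{equation}

\section{Proofs of the Theorems}

Throughout, $L$ is large. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $d$, and distances are Euclidean.

\subsection{Proof of Theorem \ref{thm:line}}

Part (i) follows from two opposite bounds on $p$. The first says that vacancies favour long polygons.

\begin{lemma}\label{lem:jensen}
For $\lambda\ge0$ and $2\le n<L$,
\[
\bbP(\|\gamma_o\|=n)\ge\frac{a_n}{n\mu^n}\,p\,e^{(\lambda p-\eps)n}.
\]
Consequently, if $\bar p>0$, then $0\le\mass(\alpha,\lambda)\le\eps-\lambda\bar p$.
\end{lemma}

\begin{proof}
Let $\gamma$ have length $n$ and put $X=|\gamma\cap\caV|$. For $x\in\gamma$ we have $\bbP(\gamma_x=\gamma)=w(\gamma)\bbE[\mathbf 1\{\gamma_x=\zeta\}e^{\lambda X}]$. Every vacant $x$ has $\gamma_x=\zeta$, so Jensen's inequality gives
\[
\sum_{x\in\gamma}\bbP(\gamma_x=\gamma)\ge w(\gamma)\,\bbE[Xe^{\lambda X}]\ge w(\gamma)\,np\,e^{\lambda np}.
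\]
Sum over the $Na_n/n$ polygons of length $n$ and divide by $N$. For the last claim, multiply by $e^{\delta n}$, let $L\to\infty$, and use \eqref{eq:HW}.
\end{proof}

The second bound says that polygons of bounded mean length cannot cover almost all of the torus.

\begin{proposition}\label{prop:vacant}
For $\lambda>0$ and $M\ge1$ there is $c(d,\lambda,M)>0$ such that, for $0\le\eps\le1$, the bound $\bbE\|\gamma_o\|\le M$ implies $p\ge c(d,\lambda,M)$.
\end{proposition}

\begin{proof}
We use a multi-valued map that diverts all polygons around $o$. This may split a polygon, and each piece then needs a number of possible roots proportional to its length. In this proof constants may depend on $\lambda$ and $M$.

\emph{A good event.} Put $B=\{-1,0,1\}^d$ and $K=\lceil8\cdot3^dM\rceil$. Call $x$ \emph{usable} if $\|\gamma_x\|\le K$. Call a usable vertex of a polygon \emph{poor} in it if it is the first vertex of an arc whose proportion of usable vertices is less than $1/K$.

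A polygon of length $n$ has at most $2n/K$ poor vertices. To see this, go once around it, and select such an arc whenever a poor vertex not yet covered is met. The selected arcs cover all poor vertices and have at most $2n$ vertices in total, of which at most $2n/K$ are usable.

Let $E$ be the event that $\sum_{x\in B}(\caO_x+\|\gamma_x\|)\le K$ and that no vertex of $B$ is poor in any $\gamma_y$. By translation invariance and Markov's inequality, each condition fails with probability at most $2\cdot3^dM/K\le1/4$. Hence $\bbP(E)\ge1/2$. On $E$ all vertices of $B$ are usable, so every arc of a $\gamma_y$ that starts in $B$ has a proportion at least $1/K$ of usable vertices.

\emph{The map.} Let $\bg\in E$. Call its polygons through $o$ \emph{parents}. There are at most $K$ of them; let $\Pi(\bg)$ be the product of their lengths. In each parent, replace the steps $a\to o\to b$ by a fixed path from $a$ to $b$ in $B\setminus\{o\}$ with at most four steps, and with no steps if $a=b$. The resulting multiset of directed edges has equal in- and out-degrees. Fix a decomposition of it into polygons, called \emph{fragments}.

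The old edges that remain form a path, so each fragment contains a new edge. Thus there are at most $4K$ fragments, and all meet $B$. Call a fragment \emph{long} if its length $m$ is at least $40K^2$. It consists of at most four new edges and at most four arcs of its parent, each starting in $B$. One of these arcs has at least $m/5$ vertices, so the fragment has at least $m/(5K)\ge8K$ usable vertices.

If the long fragments have lengths $m_i$, we can therefore give them distinct usable roots in at least $\prod_im_i/(10K)$ ways. For each such choice $\chi$, define $\bg^\chi$ as follows: delete the parents and the polygons rooted at the chosen vertices, and insert the long fragments. Then $o$ is vacant in $\bg^\chi$. Both the total length and $|\caV|$ change by at most $C$. Hence $W(\bg^\chi)\ge c\,W(\bg)\Pi(\bg)/\prod_im_i$, and
\begin{equation}\label{eq:out}
\sum_\chi\frac{W(\bg^\chi)}{\Pi(\bg)}\ge c\,W(\bg).
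\end{equation}

\emph{Preimages.} At most $5K$ polygons of $\bg^\chi$ meet $B$. So, given $\bg^\chi$, there are at most $C$ possibilities for the following data: which of its polygons are fragments, which polygons were rooted at their roots before, the short fragments, the grouping of the fragments by parent, and the pair $(a,b)$ of each parent. These data determine the parents, and hence $\Pi(\bg)$. They determine $(\bg,\chi)$ up to the roots of the parents, for which there are at most $\Pi(\bg)$ choices. Summing \eqref{eq:out} over $\bg\in E$ thus gives $c\,\bbP(E)\le Cp$.
\end{proof}

For $\lambda>0$ and $\eps\ge0$, Lemma \ref{lem:jensen} gives $\bar p\le\eps/\lambda$. Together with Proposition \ref{prop:vacant}, this proves both claims in (i).

We turn to (ii), where $\eps=0$. Put $D_L=\sum_{\gamma\in\SAP_o\setminus\{\zeta\}}\mu^{-\|\gamma\|}$. We claim that under either hypothesis
\begin{equation}\label{eq:D}
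D:=\sup_LD_L<\infty .
\end{equation}
We have $\caL(\log\mu,0)=\limsup_LD_L/Y_L$, and $1\le Y_L\le C(K)+D_L/K$ for every $K$. So \eqref{eq:D} is equivalent to $\caL(\log\mu,0)<\infty$.

For $d\ge5$ we lift walks to $\bbZ^d$, as in work on the torus plateau \cite{Liu}. Let $z=(1-1/N)/\mu$. A polygon has at most $N$ steps, so deleting its last step and using \eqref{eq:lace} gives
\[
D_L\le C\sum_{|x|=1}\sum_{v\in\bbZ^d}G_z(x+Lv)\le\frac CN\Big(\hat G_z(0)+\sum_{\theta\ne0}|\theta|^{-2}\Big)\le C .
\]
Here $\theta$ ranges over $\frac{2\pi}L\bbZ^d\cap(-\pi,\pi]^d$, and $\hat G_z(0)\le CN$. This proves \eqref{eq:D} and the case $\lambda=0$.

Let $\lambda<0$ and $b=e^{-\lambda}-1>0$. As in the Widom--Rowlinson model, the identity $e^{-\lambda|\caV|}=\sum_{A\subset\caV}b^{|A|}$ couples $\bg$ to a random set $A$ of marked vacancies. The law of $A$ is proportional to $b^{|A|}\prod_xY_x(A)$, where $Y_x(A)\ge1$ is the total weight of the elements of $\SAP_x$ that avoid $A$. For $v\notin A$,
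\[
\prod_x\frac{Y_x(A)}{Y_x(A\cup\{v\})}\le\exp\Big(\sum_x\sum_{\gamma\in\SAP_x:\,v\in\gamma}w(\gamma)\Big)\le e^D .
\]
So, given the marks elsewhere, $v$ is unmarked with probability at most $(1+be^{-D})^{-1}$. It follows that
\[
\bbP(\gamma_o=\gamma)\le w(\gamma)\,\bbP(A\cap\gamma=\emptyset)\le w(\gamma)(1+be^{-D})^{-\|\gamma\|}.
\]
Since $Y_L\le1+D$, we get $\mass\ge\log(1+be^{-D})>0$, and in particular $\caL<\infty$. \qed

\subsection{Proof of Theorem \ref{thm:asymp}}

As in \cite{BST}, we use the pressure $\Phi_L(\eps,\lambda)=N^{-1}\log Z$. It is convex, with $-\partial_\eps\Phi_L=\bbE\|\gamma_o\|$ and $-\partial_\lambda\Phi_L=p$. For $\eps>0$, \eqref{eq:HW} gives $Y_L\to Y(\eps):=1+\sum_na_n(\mu e^\eps)^{-n}/n$. By \eqref{eq:second},
\begin{equation}\label{eq:Y}
\log Y(\eps)=\log Y(0)-\varrho_c\eps+o(\eps).
\end{equation}
Define
\[
h(\eps,\lambda)=\min_{u\ge0}\big(\eps u+\lambda p_ce^{-u}\big),\qquad
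\varphi(\eps,\lambda)=\log Y(0)-\varrho_c\eps-h(\eps,\lambda).
\]
The variable $u$ represents the density of long polygons. The minimiser is $u=\log_+(p_c\lambda/\eps)$, and
\[
-\partial_\eps\varphi=\varrho_c+\log_+(p_c\lambda/\eps),\qquad-\partial_\lambda\varphi=p_c\wedge(\eps/\lambda).
\]

\begin{proposition}\label{prop:pressure}
Let $d\ge5$. As $\eps\downarrow0$,
\begin{align}
\liminf_L\Phi_L(\eps,\lambda)&\ge\varphi(\eps,\lambda)-o(\eps)&&\text{uniformly in }\lambda>0,\label{eq:lower}\\
\limsup_L\Phi_L(\eps,\lambda)&\le\varphi(\eps,\lambda)+o(\eps)&&\text{uniformly in }0<\lambda\le\ell^{-201d}.\label{eq:upper}
\end{align}
\end{proposition}

We first deduce the theorem. Put $\lambda_*=\ell^{-202d}$ and fix $\tau\in(0,1/2]$. By convexity, $\partial_\eps\Phi_L$ lies between the difference quotients of $\Phi_L$ over $[(1-\tau)\eps,\eps]$ and $[\eps,(1+\tau)\eps]$. If $\lambda\le\lambda_*$, then for large $L$ these differ by $o(1)/\tau$ from the quotients of $\varphi$, which are within $2\tau$ of $\partial_\eps\varphi$. Letting $\eps\downarrow0$ and then $\tau\downarrow0$ proves the first case.

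If $\lambda_*\le\lambda\le\lambda_0$, we use that $\Phi_L$ decreases in $\lambda$ and that
\[
0\le\varphi(\eps,\lambda_*)-\varphi(\eps,\lambda)\le\eps\log(\lambda_0/\lambda_*).
\]
Thus \eqref{eq:upper} holds with error $O(\eps\log\ell)$, and the choice $\tau=1/2$ proves the second case.

For later use, the same convexity argument in the variable $\lambda$ gives
\begin{equation}\label{eq:plimit}
\bar p\to p_c\wedge s\qquad\text{as }\lambda\downarrow0\text{ with }\eps=s\lambda .
\end{equation}

\begin{proof}[Proof of \eqref{eq:lower}]
Let $u$ be the minimiser in $h$ and let $n>u$ be even. Consider independent polygons whose laws are the translates of
\[
Q'=(1-\tfrac un)\,Q+\tfrac un\,Q(\,\cdot\mid\|\gamma\|=n).
\]
By convexity, the relative entropy of $Q'$ with respect to $Q$ is at most $-\frac un\log Q(\|\gamma\|=n)$. By \eqref{eq:HW}, this bound tends to $\eps u$ as $L\to\infty$ and then $n\to\infty$. Since $1-a-b\le(1-a)e^{-b}$ for $a,b\in[0,1]$, the vacancy probability is
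\[
\prod_x\big(1-Q'(x\in\gamma)\big)\le e^{-u}\prod_x\big(1-(1-\tfrac un)Q(x\in\gamma)\big).
\]
Restricting the last product to a large finite set shows that its upper limit is at most $p_c+o(1)$ as $\eps\downarrow0$. The Gibbs variational principle now gives
\[
\liminf_L\Phi_L\ge\log Y(\eps)-\eps u-\lambda e^{-u}(p_c+o(1)).
\]
We conclude by \eqref{eq:Y} and $\lambda e^{-u}\le\eps/p_c$.
\end{proof}

For \eqref{eq:upper} we must show that long polygons cannot cover space much more efficiently than independent ones. We will cut them into pieces and, as in Lindeberg's method, replace the pieces one at a time by smoothed occupation profiles. Until the end of this subsection, $\eps$ is small, $\lambda\le\ell^{-201d}$, and
\[
\delta=\ell^{-2},\qquad R=\lceil\ell^{200}\rceil,\qquad K=\eps^{-2/3},\qquad k=\lfloor\ell^4/\eps\rfloor .
\]
Note that $\lambda R^d\le\delta$ and $R<K<k/3$. Let $\mathcal W_m$ be the set of self-avoiding walks in $\bbZ^d$ from $o$ with $m$ vertices, and let $P_m$ and $E_m$ refer to the uniform law on it. The next lemma uses Khas'minskii's classical moment argument.

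\begin{lemma}\label{lem:khas}
For all $m\ge1$, all $t\ge0$ and all finite nonempty $S\subset\bbZ^d$,
\[
P_m(|\omega\cap S|\ge t)\le C\exp(-ct|S|^{-2/d}).
\]
\end{lemma}

\begin{proof}
Let $X=|\omega\cap S|$. Cut the walk at $i$ of its visits to $S$ and drop the avoidance between the parts. We bound the number of final parts by \eqref{eq:lace} and use $|\mathcal W_m|\ge\mu^{m-1}$. This gives
\[
E_m\binom Xi\le C\Big(\sup_x\sum_{y\in S}G(y-x)\Big)^i\le C\big(C_1|S|^{2/d}\big)^i
\]
for some $C_1\ge1$. Hence $E_m(1+\beta)^X\le2C$ for $\beta=(2C_1|S|^{2/d})^{-1}$, and Markov's inequality applies.
\end{proof}

\begin{definition}
For a finitely supported function $g$ with values in $[0,\infty]$, put $|g|_*=\sum_x(g(x)\wedge2\ell)$. A finite set $\Gamma$ of walks is \emph{dominated} by $g$ if, for every function $f$ with values in $[0,\lambda]$,
\begin{equation}\label{eq:dom}
\frac1{|\Gamma|}\sum_{\omega\in\Gamma}\exp\Big(\sum_{x\in\omega}f(x)\Big)\le\exp\Big(\sum_xf(x)\big(1-e^{-g(x)}\big)\Big).
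\end{equation}
\end{definition}

\begin{lemma}\label{lem:smooth}
For $K<m\le k$, the set $\mathcal W_m$ is covered by subsets $\Gamma$ of the following two kinds, each dominated by a function $g_\Gamma$ supported on the vertices of its walks.

\noindent (a): \emph{Regular} sets, with $|g_\Gamma|_*\le(1+6\delta)m$. The walks in a regular set have a common endpoint, and no walk lies in more than $R$ regular sets.

\noindent (b): At most $e^{-\ell^{10}}\mu^m$ \emph{exceptional} singletons, with $|g_\Gamma|_*=2\ell m$.
\end{lemma}

\begin{proof}
Consider the $R$ grids obtained by shifting the standard partition of $\bbZ^d$ into cubes of side $R$ by $(i,\dots,i)$, $0\le i<R$. For a given grid, an \emph{excursion} is a maximal subwalk contained in one cube. The \emph{class} of a walk consists of all walks in $\mathcal W_m$ whose excursions have the same time intervals, first vertices and last vertices as its own.

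The \emph{pattern} of a walk in a cube $B$ is the list of the first vertices, last vertices and sizes of its excursions in $B$. Under the uniform law on a class, the restrictions of the walk to different cubes are independent. The law of the restriction to $B$ depends only on the pattern in $B$.

For a class $\Gamma$, let $\pi(x)$ be the proportion of its walks that visit $x$, and let $S_\Gamma=\{x:\pi(x)>\delta\}$. Declare $\Gamma$ regular if $|S_\Gamma|\le\delta m/\ell$. In that case put $g_\Gamma=\infty$ on $S_\Gamma$ and $g_\Gamma=(1+4\delta)\pi$ elsewhere. Since $\sum_x\pi(x)=m$, we have $|g_\Gamma|_*\le(1+6\delta)m$.

To check \eqref{eq:dom}, let $X_B$ be the sum of $f$ over $(\omega\cap B)\setminus S_\Gamma$. These variables are independent and lie in $[0,\delta]$, so $e^{X_B}\le1+(1+\delta)X_B$. The left side of \eqref{eq:dom} is therefore at most
\[
\exp\Big(\sum_{x\in S_\Gamma}f(x)+(1+\delta)\sum_{x\notin S_\Gamma}f(x)\pi(x)\Big).
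\]
This suffices, because $(1+\delta)t\le1-e^{-(1+4\delta)t}$ for $0\le t\le\delta$.

A walk that lies in no regular class forms an exceptional singleton, with $g_\Gamma=\infty$ on its vertices and $g_\Gamma=0$ elsewhere. It remains to count these walks.

The set $S_\Gamma\cap B$ depends only on the pattern $\sigma$ in $B$, and we denote it by $S_\sigma$. Call a pattern with $j$ excursions \emph{bad} if it has more than $R^{2.1}$ vertices in total, or if $|S_\sigma|>jR^{0.95}$. By Lemma \ref{lem:khas} with $S=B$, the first alternative has probability at most $Ce^{-cR^{0.1}}\le Ce^{-c\ell^{20}}$ in a given cube.

Let $\sigma$ be any other bad pattern. Then $|S_\sigma|\le R^{2.1}/\delta\le R^{2.2}$, so $|S_\sigma|^{2/d}\le R^{0.88}$ as $d\ge5$. Given $\sigma$, the variable $|\omega\cap S_\sigma|$ has mean at least $\delta|S_\sigma|$. It is therefore at least $\delta|S_\sigma|/2$ with conditional probability at least $\delta/2$. By Lemma \ref{lem:khas},
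\[
P_m(\sigma)\le\frac2\delta\,P_m\big(|\omega\cap S_\sigma|\ge\delta|S_\sigma|/2\big)\le\frac C\delta\,e^{-c\delta jR^{0.07}}\le C\ell^2e^{-cj\ell^{12}}.
\]
A cube has at most $R^{3dj}=e^{O(j\log\ell)}$ patterns with $j$ excursions, and at most $(4k)^d=e^{O(\ell)}$ cubes are within reach of the walk. So the probability of a bad pattern in some cube of some grid is at most $e^{-c\ell^{12}}$. As $|\mathcal W_m|\le C\mu^m$, at most $e^{-\ell^{10}}\mu^m$ walks have a bad pattern.

Now take a walk without bad patterns. Each of its steps changes cube in exactly one grid, so in some grid it has at most $1+m/R\le2m/R$ excursions. Its class for this grid has $|S_\Gamma|\le2mR^{-0.05}\le\delta m/\ell$, and so is regular.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
Let $L>2k$, so that the sets of Lemma \ref{lem:smooth} embed in the torus. Call a polygon \emph{short} if its length is at most $K$; this includes $\zeta$.

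\emph{Step 1: long polygons.} List the vertices of a polygon of length $n>K$ starting from its root, and cut the list into $\lceil n/k\rceil$ walks of sizes as equal as possible. If $n>k$, these sizes lie in $[k/3,k]$.

A \emph{scheme} $\mathfrak s$ at $x$ is a sequence $(\Gamma_1,\dots,\Gamma_i)$, $i\ge0$, of translates of sets from Lemma \ref{lem:smooth}. We require that $\Gamma_1$ starts at $x$ and that each further set starts next to the endpoint of the preceding one. If $i=1$, the endpoint must be a neighbour of $x$. If $i\ge2$, all walks must have at least $k/3$ vertices. With $n$ the total number of vertices of one walk from each set, put
\[
w(\mathfrak s)=\frac{(\mu e^\eps)^{-n}}{n\vee1}\prod_j|\Gamma_j|,\qquad g_{\mathfrak s}=\sum_jg_{\Gamma_j}.
\]

Every configuration arises by choosing at each root a short polygon, a scheme, and one walk from each set of the scheme. Summing over all such choices, with no further constraint, bounds $Z$ from above. We fix the short polygons and the schemes, and sum over the walks one at a time using \eqref{eq:dom}. At each stage, $f$ vanishes on the short polygons and on the other walks not yet summed. Elsewhere $f=\lambda e^{-g}$, where $g$ is the sum of the functions $g_\Gamma$ introduced so far. The result is
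\begin{equation}\label{eq:schemes}
Z\le\sum_{(\mathfrak s_x)}\Xi\Big(\sum_xg_{\mathfrak s_x}\Big)\prod_xw(\mathfrak s_x),
\end{equation}
where
\[
\Xi(g)=\sum_{\bg:\text{ all }\gamma_x\text{ short}}\exp\Big(-\lambda\sum_{v\in\caV}e^{-g(v)}\Big)\prod_xw(\gamma_x).
\]

\emph{Step 2: short polygons.} Let $X$ be the sum, over the vertices of a polygon with law $Q^K$, of a function with values in $[0,\eps\ell^2]$. Then $X\le\eps\ell^2K\le1$, and \eqref{eq:second} gives
\[
E\,e^X\le\exp(EX+EX^2)\le\exp(EX+C\eps^2\ell^4).
\]
In $\Xi(g)$, replace $\lambda e^{-g}$ by the smaller function $f=\lambda e^{-g}\wedge\eps\ell^2$. Applying the last bound to one root after another gives
\[
\Xi(g)\le Y(\eps)^N\exp\Big(-p'\sum_vf(v)+C\eps^2\ell^4N\Big),\qquad p'=\prod_x\big(1-Q^K(x\in\gamma)\big).
\]
By dominated convergence, $p'\to p_c$ as $\eps\downarrow0$.

Put $\eps'=(1-7\delta)\eps$ and $h'=\min_{u\ge0}(\eps'u+\lambda p'e^{-u})$. The choice $u=\ell$ shows that $h'\le2\eps'\ell\le p'\eps\ell^2$. Therefore
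\[
p'f(v)+\eps'\big(g(v)\wedge2\ell\big)\ge h'\qquad\text{for all }v.
\]
Indeed, if one of the two truncations is active, then the corresponding term alone suffices, and otherwise this is the definition of $h'$. The minimiser $u'$ satisfies $u'\le2\ell$ and $\lambda p'e^{-u'}\le\eps$. Using it as a trial value in $h$ gives
\[
h\le h'+14\delta\ell\eps+\eps|p_c/p'-1|=h'+o(\eps).
\]
With \eqref{eq:Y} we obtain, uniformly in $g$,
\begin{equation}\label{eq:Xi}
\Xi(g)\le\exp\big(N(\varphi+o(\eps))+\eps'|g|_*\big).
\end{equation}

\emph{Step 3: the sum over schemes.} Since $|\cdot|_*$ is subadditive, \eqref{eq:schemes} and \eqref{eq:Xi} give $\Phi_L\le\varphi+o(\eps)+\log(1+T)$. Here $T$ is the sum of $w(\mathfrak s)e^{\eps'|g_{\mathfrak s}|_*}$ over the nonempty schemes at $o$.

For a set $\Gamma$ of walks with $m$ vertices, the factor $e^{-\eps m+\eps'|g_\Gamma|_*}$ is at most $e^{-\eps\delta m}$ if $\Gamma$ is regular, and at most $e^{2\ell^5}$ if it is exceptional. By \eqref{eq:second}, the schemes with $i=1$ thus contribute at most
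\[
R\sum_{n>K}\frac{a_n}{n\mu^n}+ke^{2\ell^5-\ell^{10}}\le CRK^{-2}+ke^{2\ell^5-\ell^{10}}=o(\eps).
\]
Since $\eps\delta k/3\ge\ell^2/4$, the schemes with $i\ge2$ contribute at most $\sum_{i\ge2}t^i$, where
\[
t=2dk\big(CRe^{-\ell^2/4}+e^{2\ell^5-\ell^{10}}\big)=o(\eps).
\]
So $T=o(\eps)$, which proves \eqref{eq:upper}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mass}}

Here $\eps=s\lambda$. Lemma \ref{lem:jensen} and \eqref{eq:plimit} give $\limsup_{\lambda\downarrow0}\mass/\lambda\le(s-p_c)_+$.

For the lower bound we may assume $s>p_c$. Fix $q\in(p_c,s)$. Choose a finite set $F\subset\bbZ^d$ with $\prod_{x\in F}(1-Q_c(x\in\gamma))<q$. We can then fix an integer $K$ such that, for all small $\lambda$ and large $L$,
\begin{equation}\label{eq:q}
\frac{|F|D}{K}+e^{\lambda K|F|}\prod_{x\in F}\big(1-Q^K(x\in\gamma)\big)\le q,
\end{equation}
with $D$ as in \eqref{eq:D}. For $A\subset\Lambda_L$, define $\bbP_A$ and $Z_A$ by replacing $|\caV|$ with $|\caV\cap A|$ in $W$. We show by induction on $|A|$ that
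\begin{equation}\label{eq:ind}
\bbP_A(\gamma_x=\gamma)\le w(\gamma)e^{\lambda q\|\gamma\|},\qquad\bbP_A(v\in\caV)\le q
\end{equation}
for all $x$, $v$ and $\gamma\in\SAP_x$.

Assume this for all proper subsets $A'$ of $A$. Jensen's inequality gives $Z_{A'\cup\{v\}}\ge e^{-\lambda q}Z_{A'}$. Deleting $\gamma_x$ therefore yields
\[
\bbP_A(\gamma_x=\gamma)\le w(\gamma)\frac{Z_{A\setminus\gamma}}{Z_A}\le w(\gamma)e^{\lambda q\|\gamma\|}.
\]
As $\lambda q<\eps$, it follows that $\bbP_A(\|\gamma_x\|>K)\le D/K$. Now condition on the event that all polygons rooted in $v-F$ have length at most $K$, and on all other polygons. The joint law of the former has density at most $e^{\lambda K|F|}$ with respect to the product of the translates of $Q^K$. So $\bbP_A(v\in\caV)$ is at most the left side of \eqref{eq:q}, and the induction is complete.

For $A=\Lambda_L$, \eqref{eq:ind} gives $\bbE\,e^{(s-q)\lambda\|\gamma_o\|}\le1+D$. Hence $\mass\ge(s-q)\lambda$ for small $\lambda$, and we let $q\downarrow p_c$. \qed

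\subsection{Proof of Theorem \ref{thm:wsf}}

We first show that, at fixed $\eps$, the interaction cannot make an unlikely property of $\gamma_o$ likely.

\begin{lemma}\label{lem:entropy}
The law of $\gamma_o$ has relative entropy at most $|\lambda|$ with respect to $Q$. In particular, for $E\subset\SAP_o$ with $0<Q(E)<1$,
\[
\bbP(\gamma_o\in E)\le\frac{|\lambda|+\log2}{\log(1/Q(E))}.
\]
\end{lemma}

\begin{proof}
Since $0\le|\caV|\le N$, the density of $\bbP$ with respect to the product of the translates of $Q$ is at most $e^{|\lambda|N}$. Relative entropy with respect to a product measure is at least the sum of the relative entropies of the marginals. These $N$ terms are equal by translation invariance, which gives the first claim. Passing to the partition $\{E,E^c\}$ gives $\bbP(\gamma_o\in E)\log(1/Q(E))-\log2\le|\lambda|$.
\end{proof}

Let $\eps<0$. The case $\lambda=0$ of \cite[Theorem 2.3]{BST}, which rests on \cite{DKY}, states that \eqref{eq:wsf} holds under $Q$. By Lemma \ref{lem:entropy} it holds for every $\lambda$, with the same $c$ and $\xi$.

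For the converse we must rule out space filling at criticality. We cut a dense polygon into two walks and modify one of them so that it meets the other. The intersections then reveal where the modifications were made. This device is borrowed from the polygon insertion argument of \cite{DGHM}. The modification that we need is given by the next lemma, which is proved in the appendix.

\begin{lemma}\label{lem:detour}
There is $r_0=r_0(d)$ with the following property. Let $\omega$ be a self-avoiding walk in $\Lambda_L$, and let $y$ be a vertex at distance $r\in[r_0,L/10]$ from $\omega$ and at distance more than $2r$ from its endpoints. Then some subwalk of $\omega$ with one or two steps can be replaced by a walk through $y$ with at most $Cr$ steps, so that the result is self-avoiding. Both subwalks lie within distance $2r$ of $y$.
\end{lemma}

Call a polygon \emph{$r$-dense} if every vertex of $\Lambda_L$ is within distance $r$ of it.

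\begin{proposition}\label{prop:dense}
If $r_0\le r=o(\log L)$, then
\[
\sum_{\gamma\in\SAP_o:\ \gamma\text{ is $r$-dense}}\mu^{-\|\gamma\|}\le\exp\big(-L^{d-1-o(1)}\big)\,\Sigma_L^2,\qquad\Sigma_L=\sum_{n\le N}c_n\mu^{-n}.
\]
\end{proposition}

\begin{proof}
Parametrise an $r$-dense polygon of length $n$ starting from $o$. Let $U_t$ be the set of vertices within distance $2r$ of $\gamma[0,t]$. This set grows by at most $Cr^d$ vertices per step, and it ends as the whole torus. Take the first $t$ with $|U_t|\ge N/3$. Then $|U_t|\le2N/3$, and $\omega=\gamma[0,t]$ and $\omega'=\gamma[t,n]$ are self-avoiding walks.

By the isoperimetric inequality on the torus, at least $cL^{d-1}$ vertices outside $U_t$ are adjacent to it. Within distance $r$ of each of them there is a vertex $y\in\gamma$. This vertex satisfies $r<\dist(y,\omega)\le4r$, and so lies on $\omega'$. We can thus select $M=\lfloor cL^{d-1}r^{-2d}\rfloor$ such vertices, at distance more than $20r$ from one another and from the endpoints of $\omega$.

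Let $j\ge1$. For each set $J$ of $j$ selected vertices, apply Lemma \ref{lem:detour} at all $y\in J$. The modifications occur in disjoint balls, so we obtain a self-avoiding walk $\omega_J$ with at most $Cjr$ new vertices.

A pair $(\omega_J,\omega')$ arises from at most $e^{Cjr}$ pairs $(\gamma,J)$. Indeed, $J$ is a subset of $\omega_J\cap\omega'$, which has at most $2+Cjr$ vertices. For each $y\in J$ there are at most $Cr^d$ possibilities for the replaced subwalk, and these data determine $\omega$. Both $\omega_J$ and $\omega'$ have $o$ as an endpoint and at most $N$ steps. Hence, for some $C_2=C_2(d)$,
\[
\binom Mj\sum_{\gamma\text{ is $r$-dense}}\mu^{-\|\gamma\|}\le e^{C_2jr}\,\Sigma_L^2 .
\]
Take $j=\lfloor Me^{-C_2r-1}\rfloor=L^{d-1-o(1)}$ and use $\binom Mj\ge(M/j)^j\ge e^{C_2jr+j}$.
\end{proof}

For $d\ge3$, \eqref{eq:HW} gives $\log\Sigma_L\le CL^{d/2}$, so the bound in Proposition \ref{prop:dense} tends to zero.

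For $d=2$ we use \cite[Theorem 1.2]{DGHM}: with $\kappa=1/500$, there are infinitely many $i$ such that $c_n\le\exp(n^{1/2-\kappa})\mu^n$ for all $n\in[i,i^{4/3}]$. Using \eqref{eq:HW} for $n<i$, we get $\log\Sigma_L\le CL^{1-2\kappa}$ for $L=\lfloor i^{2/3}\rfloor$. So the bound tends to zero along this sequence. (The estimate $\log(c_n\mu^{-n})=o(n^{1/3})$ in the preprint \cite{Lu} gives the same along all $L$, but we do not need this.)

Finally, let $\eps\ge0$ and fix $c$ and $\xi$. If $|A^\xi_L(\gamma)|\le c\log L$, then $\gamma$ is $r$-dense with $r=C(c,\xi,d)(\log L)^{1/d}$. Since $Q(\gamma)\le\mu^{-\|\gamma\|}$, the $Q$-probability of this event tends to zero along a sequence of values of $L$. By Lemma \ref{lem:entropy}, so does its probability under $\bbP$. Hence \eqref{eq:wsf} fails. \qed

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:detour}]
The construction is local, so we may use coordinates of $\bbZ^d$. Let $B$ be the open ball of radius $r$ around $y$; it contains no vertex of $\omega$. Choose $b_0\in\omega$ with $|y-b_0|=r$, and put $u=y-b_0$. Let $\mathbf e$ be a unit lattice vector that maximises $u\cdot\mathbf e$, so that $u\cdot\mathbf e\ge r/\sqrt d$. Fix an integer $T=T(d)$ with $2^T>(4T+1)^d$. Put $t_*=\lfloor r/(2\sqrt d)\rfloor$ and
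\[
F=\{x:\ |x-b_0|_1\le2T,\ u\cdot(x-b_0)\ge0\}.
\]
If $r_0$ is large, then for $x\in F$ and $1\le t\le t_*$,
\begin{equation}\label{eq:ray}
|x+t\mathbf e-y|^2\le r^2-2tr/\sqrt d+(2T+t)^2\le r^2-tr/\sqrt d .
\end{equation}
Call $x$ \emph{exposed} if its ray $x+\mathbf e,\dots,x+t_*\mathbf e$ avoids $\omega$. By \eqref{eq:ray}, all vertices of $F$ are exposed.

We claim that $\omega$ has a subwalk with one or two steps whose endpoints are exposed, lie on different lines parallel to $\mathbf e$, and are within $\ell^1$-distance $2T$ of $b_0$. Suppose not, and let
\[
X_i=\{x\in F\cap\omega:\ |x-b_0|_1\le2i\}.
\]
Take $i<T$ and $b\in X_i$, and let $a$ be one of the two neighbours of $b$ along $\omega$. By the choice of $\mathbf e$, we have $a+\mathbf e\in F$.

We also have $a+\mathbf e\in\omega$. This is clear if $a=b-\mathbf e$. Otherwise $a-b$ is orthogonal to $\mathbf e$, because $b$ is exposed. If $a+\mathbf e$ were not on $\omega$, then $a$ would be exposed, and the step between $a$ and $b$ would satisfy the claim. Thus $a+\mathbf e\in X_{i+1}$.

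Moreover, two distinct vertices $b,b'\in X_i$ cannot have a common neighbour along $\omega$. Both are exposed, so $b'\ne b\pm2\mathbf e$, and the two steps between them would satisfy the claim. It follows that $|X_{i+1}|\ge2|X_i|$. Since $b_0\in X_0$, we get $2^T\le|F|\le(4T+1)^d$, a contradiction.

Let $a$ and $b$ be the endpoints of a subwalk as in the claim. Take a shortest lattice path from $b_0+t_*\mathbf e$ to $y$, and let $U$ be the set of vertices within $\ell^\infty$-distance $2T$ of it. By \eqref{eq:ray}, the path stays within distance $(1-c)r$ of $y$. Hence $U\subset B$ for large $r_0$, and $|U|\le Cr$. The graph induced on $U$ is $2$-connected, being a union of cubes in which consecutive cubes share at least two vertices.

The rays of $a$ and $b$ are disjoint, avoid $y$, and end in $U$. Let $a'$ and $b'$ be their first vertices in $U$. By Menger's theorem, $U$ contains a self-avoiding path from $a'$ to $b'$ through $y$. Together with the initial parts of the two rays, it forms the required walk from $a$ to $b$.
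\end{proof}

\end{document}
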